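\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of the Faber--Krahn theorem\\ for distance graphs on the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a connected weighted distance graph on $\Z$ with finitely many step lengths. Suil O recently proved that for large $m$ the intervals are the only $m$-element sets whose induced subgraphs have maximum spectral radius. We give a short elementary proof, which also provides an explicit threshold for $m$. It consists of flattening the Perron vector near its maximum and sorting the entries on one side. We also give a short proof, by a single superharmonic function, of O's sharp comparison between the offset of a half-line and that of any finite rearrangement of it. The exact thresholds that O obtained by computer for three particular graphs are not reproved.
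\end{abstract}

\section{Introduction}

Fix a finite set $D$ of positive integers with $|D|\ge2$ and $\gcd(D)=1$, and a weight $\omega_k>0$ for each $k\in D$. The \emph{weighted distance graph} $G(\Z,\omega)$ joins every integer $i$ to $i\pm k$ by edges of weight $\omega_k$; the unweighted graphs go back to Eggleton, Erd\H{o}s and Skilton~\cite{EES}. Let $A$ be its adjacency matrix, and put
\[
b=\max D,\qquad W=2\sum_{k\in D}\omega_k,\qquad \omega_{\min}=\min_{k\in D}\omega_k .
\]
For finite $S\subseteq\Z$, denote by $\rho(S)$ the spectral radius of the principal submatrix $A_S$. An $m$-element set is \emph{extremal} if it maximizes $\rho$ among $m$-element sets. Such sets exist, because only finitely many matrices $A_S$ of order $m$ occur. All intervals below are intervals of integers, and $B_m=[0,m-1]$ is the \emph{block}.

Maximizing $\rho(S)$ is the same as minimizing the first Dirichlet eigenvalue $W-\rho(S)$, so this is a discrete Faber--Krahn problem. The study of such problems on graphs began with Friedman~\cite{Friedman}, and regular trees were treated by Leydold~\cite{Leydold} and Pruss~\cite{Pruss}. For distance graphs, O~\cite{O} observed that the block can fail to be extremal for small $m$, and proved that it is the only extremal set for large $m$ \cite[Theorem~1.1(1)]{O}. That proof combines a comparison theorem for random walks, approximate eigenvectors assembled from generalized eigenfunctions of the two ends, and a flux estimate for holes far from the ends. It states no value for the threshold. In this paper, we prove the theorem without these ingredients, in the following explicit form.

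\begin{thm}\label{thm:all}
If $m\ge 50\,b^3(W/\omega_{\min})^{8b+4}$, then the extremal sets of size $m$ in $G(\Z,\omega)$ are exactly the translates of $B_m$.
\end{thm}

A second part of O's theorem \cite[Theorem~1.1(2)]{O} determines, with computer assistance, the exact thresholds for the unweighted graphs with $D=\{2,3\}$, $\{2,3,4\}$ and $\{3,4,5\}$. Our bound is far too large to recover those values, and we do not reprove that part.

The idea is as follows. Let $x$ be a Perron vector of an extremal set $S$, with maximum entry $1$, and let $\varepsilon=W-\rho(S)$, which tends to $0$ as $m$ grows. Near its maximum $x$ is within $O(\varepsilon)$ of $1$, so it can be made constant there at a cost of $O(\varepsilon^2)$ in energy. Suppose that $S$ has a hole to the left of this plateau, and let $v$ be the last point of $S$ before the hole. We could delete $v$ and lengthen the plateau by one point; since this does not improve on $S$, the entry $x(v)$ is at least of order $\sqrt\varepsilon$. We could also sort the entries to the left of the plateau; since this does not improve on $S$ either, $x(v)=O(\varepsilon)$. For small $\varepsilon$ the two bounds are incompatible.

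The random walk theorem of~\cite{O} is thus not needed for Theorem~\ref{thm:all}, but it too has a short proof. Let $(X_t)$ be the walk that takes each of the steps $\pm k$ with probability $\omega_k/W$, and let $\sigma^2$ be the variance of one step. A set $S\subseteq\Z$ is \emph{admissible} if it is bounded below and contains all large integers. It then carries a unique function $h_S$ that is zero off $S$, is harmonic on $S$, and has $h_S(i)-i$ bounded on $S$. The \emph{offset} of $S$ is $\beta(S)=\lim_{i\to\infty}(h_S(i)-i)$; see Section~\ref{sec:def}. Write $h_0=h_{[0,\infty)}$, and let $G_0(i,j)$ be the expected number of visits to $j$ by the walk started at $i$ and killed on leaving $[0,\infty)$. Finally, let $f_k$ be the probability that the first positive position of the walk started at $0$ is $k$. The next statement is \cite[Theorem~1.2]{O}, with a second formula for the gap.

\begin{thm}\label{thm:main}
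Let $S\supseteq[N,\infty)$ be admissible, with exactly $c$ elements below $N$. If $S\ne[N-c,\infty)$, then
\[
\beta([N-c,\infty))-\beta(S)\ \ge\ \frac{2}{\sigma^2}\cdot\frac{h_0(1)^2}{G_0(1,1)}-1\ =\ \frac{2f_1}{1+f_1^2}\ >\ 0 .
\]
The first inequality is an equality precisely for the translates of $\{-1\}\cup[1,\infty)$. In particular, $[N-c,\infty)$ is the unique maximizer of the offset for given $N$ and $c$.
\end{thm}

Several of the ideas we use come from earlier work. Monotone rearrangement of difference energies was studied by Garsia and Rodemich~\cite{GR}. That the increasing rearrangement of a transition profile lowers a nonlocal energy, even when the kernel is not monotone, is due to Alberti and Bellettini~\cite{AB}; see also~\cite{Alberti}. Summing an equation over a set and comparing with the rearranged function is in the spirit of Talenti~\cite{Talenti}. Two elementary devices have counterparts in \cite[Lemmas~3.10 and~3.12]{O}: propagating a bound along a short path, and bounding a Perron entry from below by deleting its vertex. The description of $h_0$ and $G_0$ by ladder heights is classical \cite[Section~19]{Spitzer}. No result of~\cite{O} is used in the proofs.

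Section~\ref{sec:def} contains the tools. Theorems~\ref{thm:main} and~\ref{thm:all} are proved in Sections~\ref{sec:half} and~\ref{sec:holes}, which are independent of each other; the latter needs only Lemmas~\ref{lem:conn}--\ref{lem:sort}. We close with some remarks in Section~\ref{sec:remarks}.

\section{Definitions and Tools}\label{sec:def}

We treat vectors as functions on $\Z$, write $\one_P$ for the indicator of a set $P$, and put $\delta_i=\one_{\{i\}}$. Let $Lg=Wg-Ag$. A function $g$ is \emph{harmonic} at $i$ if $(Lg)(i)=0$, and \emph{superharmonic} at $i$ if $(Lg)(i)\ge0$. The \emph{energy} of a finitely supported function is
\[
\En(g)=\langle g,Lg\rangle=\sum_{k\in D}\omega_k\sum_{i\in\Z}\bigl(g(i)-g(i+k)\bigr)^2 .
\]
Multiplying all weights by a constant changes neither theorem, so from now on $\omega_{\min}=1$. Put
\[
J=[0,2b-1],\qquad I=[-b,3b-1],\qquad K=W^{2b}.
\]

\begin{lem}\label{lem:conn}
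The interval $J$ induces a connected subgraph, and hence so does every half-line.
\end{lem}

\begin{proof}
The edges $\{j,j+b\}$ with $0\le j<b$ partition $J$ into one pair for each residue modulo $b$. For $k\in D$, the edge $\{j,j+k\}$ lies in $J$ and joins the pair of residue $j$ to the pair of residue $j+k$. Since $\gcd(D)=1$, all pairs are connected to one another.
\end{proof}

\begin{lem}\label{lem:harnack}
Let $\eta\ge0$. If $g(0)=0$, $g\ge0$ on $I$, and $Ag\le Wg+\eta$ on $J$, then $g\le K\eta$ on $I$.
\end{lem}

\begin{proof}
The neighbors of a point $i\in J$ lie in $I$, so each neighbor $j$ satisfies $g(j)\le(Ag)(i)\le Wg(i)+\eta$. By Lemma~\ref{lem:conn}, every point of $I$ is reached from $0$ by a path with at most $2b$ edges whose vertices, except perhaps the last, lie in $J$. Hence $g\le(1+W+\dots+W^{2b-1})\eta\le K\eta$ on $I$.
\end{proof}

The next lemma is the classical rearrangement inequality \cite[Theorem~368]{HLP}.

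\begin{lem}\label{lem:sort}
Let $p$ and $q$ be finitely supported nonnegative functions on $(-\infty,0]$, and let $p^*$ and $q^*$ be their nondecreasing rearrangements. Then $\sum_{i\le0}p(i)q(i)\le\sum_{i\le0}p^*(i)q^*(i)$.
\end{lem}

The rest of this section consists of standard facts about the walk, needed only for Theorem~\ref{thm:main}.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item A bounded function that is superharmonic on an admissible set $S$ and nonnegative off $S$ is nonnegative everywhere.
\item A function that is bounded and harmonic on $[N,\infty)$ converges geometrically fast at $+\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The walk is irreducible and recurrent, so its exit time $\tau$ from $S$ is almost surely finite. Apply optional stopping at $\tau$.

(2) The function solves a linear recurrence, so it is a combination of terms $i^jz^i$ with $\sum_{k\in D}\omega_k(z^k+z^{-k})=W$. Boundedness allows only terms with $|z|<1$, or with $|z|=1$ and $j=0$. If $|z|=1$, then $z^k=1$ for all $k\in D$, so $z=1$.
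\end{proof}

Since the steps are bounded and have mean zero, $h_S(i)=i-\E_i[X_\tau]$ has the properties listed in the introduction. Part~(1) shows that it is the only such function, and part~(2) shows that $\beta(S)$ exists.

The ladder height probabilities $f_1,\dots,f_b$ sum to $1$. They are all positive, because by Lemma~\ref{lem:conn} the walk can move from $0$ to $k-b$ inside $(-\infty,0]$ and then take the step $+b$. As $b\ge2$, we have $0<f_1<1$ and $f_2>0$. Put $F(z)=\sum_{k=1}^bf_kz^k$ and $\nu=F'(1)$. For a symmetric walk, the Wiener--Hopf factorization \cite[Section~XVIII.3]{Feller2} states that
\begin{equation}\label{eq:WH}
W-\sum_{k\in D}\omega_k(z^k+z^{-k})=\kappa\,\bigl(1-F(z)\bigr)\bigl(1-F(1/z)\bigr)
\end{equation}
for a constant $\kappa>0$. Expanding both sides to second order at $z=1$ gives $\kappa\nu^2=W\sigma^2/2$.

Let $U$ be the renewal sequence of the ladder heights, defined by
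\begin{equation}\label{eq:U}
U(n)=0\quad(n<0),\qquad U(n)=\delta_0(n)+\sum_{k=1}^bf_kU(n-k)\quad(n\in\Z).
\end{equation}
Then $U(0)=1$, $U(1)=f_1$, and $0<U(n)\le1$ for $n\ge0$. By the renewal theorem \cite[Chapter~XIII]{Feller1}, $U(n)\to1/\nu$. If the support of $a$ is bounded below, put $(U*a)(i)=\sum_jU(i-j)a(j)$. By~\eqref{eq:U}, convolution with $U$ inverts the factor $1-F(z)$ in~\eqref{eq:WH}, so
\begin{equation}\label{eq:conv}
L(U*a)(i)=\kappa\Bigl(a(i)-\sum_{k=1}^bf_k\,a(i+k)\Bigr)\qquad(i\in\Z).
\end{equation}
In particular $U=U*\delta_0$ is harmonic on $[1,\infty)$, so its convergence is geometric. For a half-line $T$, the function $\nu\,U*\one_T$ is therefore $i+O(1)$ on $T$. It vanishes off $T$ and is harmonic on $T$ by~\eqref{eq:conv}, so
\begin{equation}\label{eq:hT}
h_T=\nu\,U*\one_T .
\end{equation}

\section{Main Results}\label{sec:main}

\subsection{The half-line comparison}\label{sec:half}

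By~\eqref{eq:conv}, replacing $T$ by $S$ on the right side of~\eqref{eq:hT} gives a function that is superharmonic on $S$. Adjusting $\one_S$ at two points makes the resulting bound sharp.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $T=[N-c,\infty)$ and
\[
\gamma=\frac{2f_1}{1+f_1^2}>0,\qquad \alpha=\frac{1-f_1}{1+f_1^2}\in(0,1).
\]
As $S\ne T$, the set $S$ is not a half-line. Let $w=\max(\Z\setminus S)$, and let $v$ be the largest element of $S$ below $w$, so that $v+1\notin S$. Define
\[
a=\one_{S\setminus\{v\}}+\alpha(\delta_v-f_1\delta_{v+1}),\qquad \psi=\nu\,U*a .
\]
Since $U(n)\ge f_1U(n-1)$ by~\eqref{eq:U}, we have $\psi\ge0$. Also $\psi$ is superharmonic on $S$, by~\eqref{eq:conv}. Indeed, $a\le1$ everywhere, $a=1$ on $S\setminus\{v\}$, and
\begin{equation}\label{eq:atv}
\sum_{k=1}^bf_k\,a(v+k)\le-\alpha f_1^2+(1-f_1)=\alpha=a(v).
\end{equation}

The function $a-\one_T$ has finite support, and its values sum to $\alpha(1-f_1)-1=-\gamma$. Since $\nu U(n)\to1$, it follows from~\eqref{eq:hT} that $\psi-h_T\to-\gamma$ at $+\infty$. Thus $\chi=\psi-h_S$ is bounded and has limit $\beta(T)-\beta(S)-\gamma$. It is superharmonic on $S$ and equals $\psi$ off $S$, so $\chi\ge0$ by Lemma~\ref{lem:basic}(1). The same lemma on $[w+1,\infty)$ now gives $\chi(i)\ge\psi(w)\,U(i-w)$ for all $i$. Letting $i\to\infty$, we obtain
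\[
\beta(T)-\beta(S)-\gamma\ \ge\ \frac{\psi(w)}{\nu}\ =\sum_{j\in S,\ j<v}U(w-j)+\alpha\bigl(U(w-v)-f_1U(w-v-1)\bigr).
\]
Both terms on the right are nonnegative. The first is positive unless $v=\min S$. The second is at least $\alpha f_2U(w-v-2)$, so it is positive unless $w=v+1$. Hence $\beta(T)-\beta(S)>\gamma$ unless $S=\{v\}\cup[v+2,\infty)$. For this set $\psi$ vanishes off $S$, and it is harmonic on $S$ because~\eqref{eq:atv} is an equality. So $\psi=h_S$ and $\beta(T)-\beta(S)=\gamma$.

It remains to identify $\gamma$. The function $G_0(\cdot,1)$ is bounded, vanishes on the negative integers, and satisfies $LG_0(\cdot,1)=W\delta_1$ on $[0,\infty)$. By~\eqref{eq:conv}, so does $(W/\kappa)\,U*(f_1\delta_0+\delta_1)$, and the two coincide by Lemma~\ref{lem:basic}(1). Thus $G_0(1,1)=(W/\kappa)(1+f_1^2)$, while $h_0(1)=\nu(1+f_1)$ by~\eqref{eq:hT}. Using $\kappa\nu^2=W\sigma^2/2$, we get
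\[
\frac{2}{\sigma^2}\cdot\frac{h_0(1)^2}{G_0(1,1)}=\frac{(1+f_1)^2}{1+f_1^2}=1+\gamma.\qedhere
\]
\end{proof}

\begin{rem}
For $D=\{2,3\}$ with unit weights, comparing coefficients in~\eqref{eq:WH} gives $f_1^2+f_1=(\sqrt{13}-3)/2$. Hence $\gamma=0.4597\ldots$, in agreement with the numerical value in~\cite{O}.
\end{rem}

\subsection{Excluding holes}\label{sec:holes}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $S$ be extremal of size $m\ge50b^3W^{8b+4}$. It suffices to show that $S$ is an interval. Put $\lambda=\rho(S)$ and $\varepsilon=W-\lambda$; then $\varepsilon>0$, since nonzero finitely supported functions have positive energy. For finitely supported $g$ and $g'$ let
\[
Q(g,g')=\langle g,\lambda g'-Ag'\rangle,\qquad Q(g)=Q(g,g)=\En(g)-\varepsilon\|g\|^2 .
\]
The extremality of $S$ says that
\begin{equation}\label{eq:ext}
Q(g)\ge0\quad\text{whenever $g$ has at most $m$ nonzero values.}
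\end{equation}
So on the functions supported in any one set of size $m$, the form $Q$ satisfies the Cauchy--Schwarz inequality and $\sqrt Q$ satisfies the triangle inequality. At most $2k$ edges of length $k$ leave a finite interval $P$, so
\begin{equation}\label{eq:interval}
Q(\one_P)\le bW-\varepsilon|P| .
\end{equation}
Taking $P=B_m$ gives $\varepsilon\le bW/m$, and in particular $K\varepsilon<1$.

Let $x\ge0$ be a Perron vector of $A_S$, extended by zero. We scale and translate so that $x(0)=\max x=1$. Then $Ax=\lambda x$ on $S$, and $Ax\ge\lambda x$ on all of $\Z$. Suppose that $S$ is not an interval. After a reflection if necessary, there is a point $v$ with
\[
v\in S,\qquad v+1\notin S,\qquad v<0 .
\]
Let $y$ be equal to $1$ on $I$ and to $x$ elsewhere, and put $z=y-x$.

\medskip
\emph{Claim 1.} We have $I\subseteq S$, $\ 0\le z\le K\varepsilon$, and $Q(y)\le4bWK^2\varepsilon^2$.

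The function $g=1-x$ is nonnegative, vanishes at $0$, and satisfies $Ag\le W-\lambda x\le Wg+\varepsilon$. By Lemma~\ref{lem:harnack}, $z=1-x\le K\varepsilon<1$ on $I$. Hence $I\subseteq S$, and $z$ is supported in $S$. As $Ax=\lambda x$ on $S$, we have $Q(x)=Q(z,x)=0$. Since $z\ge0$ and $|I|=4b$, it follows that $Q(y)=Q(z)\le\lambda\|z\|^2\le4bWK^2\varepsilon^2$.

\medskip
\emph{Claim 2.} $\sqrt\varepsilon\le\sqrt{Q(y)}+\sqrt W\,x(v)$.

Since $I\subseteq S$, we have $v\notin I$. So $g=y-x(v)\delta_v$ equals $1$ on $I$ and has at most $m-1$ nonzero values. Lengthen its plateau by one point, putting $\tilde g(i)=g(i)$ for $i\le b$ and $\tilde g(i)=g(i-1)$ for $i>b$. No edge jumps over the plateau, so $\En(\tilde g)=\En(g)$, while $\|\tilde g\|^2=\|g\|^2+1$. By~\eqref{eq:ext}, $0\le Q(\tilde g)=Q(g)-\varepsilon$. The claim follows from the triangle inequality on $S$, since $Q(\delta_v)=\lambda\le W$.

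\medskip
Now let $y^*$ be obtained from $y$ by sorting its values on $(-\infty,0]$ into nondecreasing order and leaving the other values in place. Since $y$ equals its maximum $1$ throughout $I$, so does $y^*$. Consequently, for every $s\in I$,
\begin{equation}\label{eq:sorted}
\bigl(y^*(i+s)\bigr)_{i\le0}\ \text{ is the nondecreasing rearrangement of }\ \bigl(y(i+s)\bigr)_{i\le0}.
\end{equation}
Put $R=S\cap(-\infty,0]$ and $R^*=[1-|R|,0]$. Then $y^*$ is supported in the set $S^*=R^*\cup(S\setminus R)$, which has size $m$.

\medskip
\emph{Claim 3.} $Q(y^*)\le Q(y)$.

For $k\in D$, Lemma~\ref{lem:sort} and~\eqref{eq:sorted} with $s=0$ and $s=k$ give
\[
\sum_{i\le0}y(i)y(i+k)\le\sum_{i\le0}y^*(i)y^*(i+k).
\]
The products with $i>0$ are unchanged. Thus $\langle y,Ay\rangle\le\langle y^*,Ay^*\rangle$, and $\|y^*\|=\|y\|$.

\medskip
\emph{Claim 4.} $x(v)\le6bWK^2\varepsilon$.

We apply Lemma~\ref{lem:harnack} to the function
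\[
e(s)=\sum_{i\in R^*}y^*(i+s)-\sum_{i\in R}y(i+s)\qquad(s\in\Z).
\]
By~\eqref{eq:sorted} and Lemma~\ref{lem:sort} with $p=\one_R$, we have $e\ge0$ on $I$. For $s=0$ both sums equal $\sum_{j\le0}y(j)$, so $e(0)=0$. For $s=-1$ the first sum equals $\sum_{j<0}y(j)$, and the second is a part of this sum that omits $j=v$, because $v+1\notin R$. Hence $e(-1)\ge x(v)$.

Let $s\in J$. Since $A$ commutes with translations,
\[
(Ae)(s)-\lambda e(s)=Q(\one_{R+s},x)+Q(\one_{R+s},z)-Q(\one_{R^*+s},y^*).
\]
The first term on the right is at most $0$, because $Ax\ge\lambda x$. The second is at most $\lambda\sum_iz(i)\le4bWK\varepsilon$, because $Az\ge0$. For the third, the interval $R^*+s$ lies in $S^*$, because $[1,s]\subseteq I\subseteq S$. So the Cauchy--Schwarz inequality on $S^*$, together with~\eqref{eq:interval} and Claims 1 and~3, gives
\[
\bigl|Q(\one_{R^*+s},y^*)\bigr|\le\sqrt{bW\,Q(y^*)}\le2bWK\varepsilon .
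\]
Therefore $Ae\le We+6bWK\varepsilon$ on $J$, and Lemma~\ref{lem:harnack} yields $e(-1)\le6bWK^2\varepsilon$.

\medskip
Claims 1, 2 and 4 give
\[
\sqrt\varepsilon\le2\sqrt{bW}\,K\varepsilon+6bW^{3/2}K^2\varepsilon\le7bW^{3/2}K^2\varepsilon .
\]
Hence $1\le49b^2W^3K^4\varepsilon\le49b^3W^{8b+4}/m<1$, a contradiction.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

Any threshold in Theorem~\ref{thm:all} must depend on the weights. For $D=\{1,2\}$, $\omega_2=1$ and fixed $m\ge2$, the progression $\{0,2,\dots,2m-2\}$ induces a path on $m$ vertices. As $\omega_1\to0$, the spectral radius of the block tends to that of a path on only $\lceil m/2\rceil$ vertices, so the block is not extremal.

The exponential dependence on $b$ enters only through the constant $K$ of Lemma~\ref{lem:harnack}, which is obtained by following a single path. It would be interesting to know whether the true threshold is bounded by a polynomial in $b$ and $W/\omega_{\min}$, and whether the exact thresholds of \cite[Theorem~1.1(2)]{O} can be established without a computer.

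\end{document}
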